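\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of Talagrand's Convolution Bound\\
for Finite-State Markov Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marsh recently extended Talagrand's convolution bound from the Boolean cube to
tensor powers of irreducible Markov semigroups on finite sets. We give an
elementary proof of this theorem with an explicit constant. If $\pi$ is the
stationary distribution, and any two entries in the same column of the
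transition matrix of $S_\tau$ have ratio at most $\kappa$, then
\[
  \pi^{\otimes N}\left(S_\tau^{\otimes N}f>\eta\int f\,d\pi^{\otimes N}\right)
  \leq\frac{\sqrt{\kappa}}{2\eta\sqrt{\log\eta}}
\]
for all $N\geq1$, $f\geq0$ and $\eta>1$. The proof bounds one weighted sum of
squared martingale increments from below and from above, using the
Cauchy--Schwarz inequality once in each direction. It needs no coupling,
stochastic calculus or entropy estimate. On the Boolean cube it simplifies the
martingale proof of Shaposhnikov, on which it builds, and halves his constant.
\end{abstract}

\section{Introduction}

Let $\pi$ be a probability measure on a finite set $G_0$, and write $G:=G_0^N$
and $\mu:=\pi^{\otimes N}$. By Markov's inequality, a nonnegative function on
$G$ exceeds $\eta$ times its mean on a set of measure at most $1/\eta$.
Talagrand~\cite{Talagrand} conjectured that, on the uniform Boolean cube,
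applying a fixed amount of noise to the function gains a factor of order
$1/\sqrt{\log\eta}$, uniformly in $N$. The Gaussian analogue was proved by
Eldan and Lee~\cite{EldanLee} up to an iterated logarithm, and in full by
Lehec~\cite{Lehec}. On the cube, Chen~\cite{Chen} obtained the bound up to a
power of $\log\log\eta$ by perturbing the reverse heat process. Lu, Guo, and
Fang~\cite{LGF} removed this loss, using also a refinement due to Xiang and
Zhang. Shaposhnikov~\cite{Shaposhnikov} then found a much shorter martingale
proof for the cube. Most recently, Marsh~\cite{Marsh} carried the coupling
method of~\cite{LGF} over to every irreducible chain on a finite state space.

In this paper we give a short, self-contained proof of Marsh's theorem
\cite[Theorem~1.1]{Marsh}, in the following quantitative form.

\begin{theorem}\label{thm:main}
Consider an irreducible continuous-time Markov chain on $G_0$ with semigroup
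$(S_t)_{t\geq0}$ and stationary distribution $\pi$. Fix $\tau>0$, let $K$ be
the transition matrix at time $\tau$, and put
\[
  \kappa:=\max_{a,b,c\in G_0}\frac{K(a,c)}{K(b,c)}.
\]
Then $\kappa$ is finite, and for all $N\geq1$, $f:G\to[0,\infty)$ and $\eta>1$,
\[
  \mu\left(S_\tau^{\otimes N}f>\eta\int_G f\,d\mu\right)
  \leq\frac{\sqrt{\kappa}}{2\eta\sqrt{\log\eta}}.
\]
\end{theorem}

The closest earlier argument is that of Shaposhnikov
\cite[Section~3]{Shaposhnikov}, and we take three ideas from it: revealing the
coordinates one at a time, conditioning on the component in a mixture of
product measures, and the pointwise inequality~\eqref{eq:crossing} below. His
proof forms a martingale from the stopped drift of the density, and turns it
into a second martingale by a sign-dependent correction specific to two-point
spaces. It then bounds the variance by an entropy estimate, allowing for the
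overshoot at the stopping time.

We dispense with these steps by working with the conditional probabilities of
the level set itself. The new ingredients are the energy~\eqref{eq:energy} of
this martingale and its lower bound, Lemma~\ref{lem:lower}, in which the
logarithm appears simply as $\int_1^\eta d\lambda/\lambda$. The proof of that
lemma combines two classical tools, the maximal inequality of Ville and Doob
and the second moment method. The size of $G_0$ plays no role anywhere, and
the reduction to a refresh semigroup made in~\cite{Marsh} is not needed.

\section{Main proof}

All entries of $K$ and $\pi$ are positive (Lemma~\ref{lem:positive}), so
$\kappa<\infty$. Theorem~\ref{thm:main} is trivial for $f=0$, so by scaling we
assume that $\int_G f\,d\mu=1$. Set $k_c(a):=K(a,c)/\pi(c)$. By stationarity,
each $k_c$ is a probability density with respect to $\pi$, and by definition
$k_c(a)\leq\kappa\,k_c(b)$ for all $a,b,c\in G_0$. The numbers
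$w(y):=f(y)\mu(y)$, $y\in G$, sum to one, and
\begin{equation}\label{eq:mixture}
  g(x):=S_\tau^{\otimes N}f(x)=\sum_{y\in G}w(y)\prod_{j=1}^N k_{y_j}(x_j).
\end{equation}
Thus $g$ is a mixture of positive product densities. In particular, $g>0$ and
$\E g=1$, where $\E$ denotes expectation under $\mu$.

Fix $\eta>1$, and let $h:=\one_{\{g>\eta\}}$ and $p:=\E h$. Let $\F_i$ be the
$\sigma$-field generated by the first $i$ coordinates, $0\leq i\leq N$, and
consider the martingales
\[
  g_i:=\E[g\mid\F_i],\qquad h_i:=\E[h\mid\F_i].
\]
They start at $g_0=1$ and $h_0=p$, and end at $g_N=g$ and $h_N=h$. Define the
\emph{energy}
\begin{equation}\label{eq:energy}
  \En:=\sum_{i=1}^N\E\left[\frac{(h_i-h_{i-1})^2}{g_{i-1}}\right].
\end{equation}
The theorem follows from two estimates, proved in Sections~\ref{sec:lower}
and~\ref{sec:upper} respectively.

\begin{lemma}[Lower energy bound]\label{lem:lower}
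We have $\En\geq p^2\log\eta$.
\end{lemma}

\begin{lemma}[Upper energy bound]\label{lem:upper}
We have $\En\leq\kappa/(4\eta^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lemmas give $p^2\log\eta\leq\kappa/(4\eta^2)$, and $p=\mu(g>\eta)$ is the
probability to be bounded.
\end{proof}

\begin{remark}
As in~\cite{Marsh}, the argument applies to any stochastic matrix $K$ with
positive entries that preserves $\pi$. For the Boolean noise operator,
$K(a,c)=(1+\rho ac)/2$ with $0<\rho<1$, our constant is
$\frac12\sqrt{(1+\rho)/(1-\rho)}$, half of the one in~\cite{Shaposhnikov}. For
the refresh kernel $K(a,c)=e^{-\tau}\one_{\{a=c\}}+(1-e^{-\tau})\pi(c)$ and
fixed $\pi$, it is $O(\tau^{-1/2})$ as $\tau\downarrow0$, compared with
$O\bigl(\tau^{-3/2}\sqrt{\log(1/\tau)}\bigr)$ in~\cite[Section~3]{Marsh}.
\end{remark}

\section{Lower energy bound}\label{sec:lower}

In this section we use only that $g$ is positive with mean one. The idea is
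that $g_i$ ever exceeds a level $\lambda\leq\eta$ with probability at most
$1/\lambda$, while $h$ vanishes unless it does. So $h_i$ must accumulate
variance while $g_i$ is still below $\lambda$.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
For $\lambda\geq1$, let
\[
  V(\lambda):=\sum_{i=1}^N
  \E\left[(h_i-h_{i-1})^2\,\one_{\{g_{i-1}\leq\lambda\}}\right].
\]
Suppose that $1\leq\lambda\leq\eta$. Let $\sigma$ be the first $i$ with
$g_i>\lambda$, with $\sigma:=N$ if there is none, and let
$B:=\{g_\sigma>\lambda\}$. Optional stopping (Lemma~\ref{lem:stopping}) gives
$\E g_\sigma=1$ and $\E h_\sigma=p$. In particular, $\mu(B)\leq1/\lambda$.
Outside $B$ we have $\sigma=N$ and $g\leq\lambda\leq\eta$, so $h_\sigma=h=0$.
By Cauchy--Schwarz,
\[
  p^2=\bigl(\E[h_\sigma\one_B]\bigr)^2\leq\frac{\E[h_\sigma^2]}{\lambda}.
\]
Since $i\leq\sigma$ implies $g_{i-1}\leq\lambda$, Lemma~\ref{lem:stopping} now
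gives
\[
  V(\lambda)\geq\sum_{i=1}^N
  \E\left[(h_i-h_{i-1})^2\,\one_{\{i\leq\sigma\}}\right]
  =\E[h_\sigma^2]-p^2\geq(\lambda-1)p^2.
\]
For $\lambda>\eta$ we use $V(\lambda)\geq V(\eta)\geq(\eta-1)p^2$. Finally,
$1/t\geq\int_1^\infty\one_{\{t\leq\lambda\}}\lambda^{-2}\,d\lambda$ for every
$t>0$, and therefore
\[
  \En\geq\int_1^\infty\frac{V(\lambda)}{\lambda^2}\,d\lambda
  \geq p^2\left(\int_1^\eta\frac{\lambda-1}{\lambda^2}\,d\lambda
  +\frac{\eta-1}{\eta}\right)=p^2\log\eta.\qedhere
\]
\end{proof}

\section{Upper energy bound}\label{sec:upper}

Here we compare the energy with the variance of $h$ under the components of the
mixture~\eqref{eq:mixture}. For $y\in G$, let $\mu_y$ be the product
probability measure whose $j$th marginal is $k_{y_j}\pi$, and let
$h_i^y:=\E_{\mu_y}[h\mid\F_i]$. We regard $g_i$, $h_i$ and $h_i^y$ as functions
of the first $i$ coordinates. Under a product measure, conditioning on $\F_i$
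just averages out the remaining coordinates.

The comparison rests on the following inequality, which
Shaposhnikov~\cite{Shaposhnikov} uses along the edges of the cube: for all
$x,x'\in G$,
\begin{equation}\label{eq:crossing}
  \eta\,\bigl(h(x)-h(x')\bigr)\leq g(x)\,\bigl(h(x)-h(x')\bigr).
\end{equation}
Indeed, $h(x)-h(x')\geq0$ when $g(x)>\eta$, and $h(x)-h(x')\leq0$ when
$g(x)\leq\eta$.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Fix $1\leq i\leq N$, $u\in G_0^{i-1}$ and $a,b\in G_0$, and write
\[
  D:=h_i(u,a)-h_i(u,b),\qquad
  D_y:=h_i^y(u,a)-h_i^y(u,b),\qquad
  w_u(y):=w(y)\prod_{j<i}k_{y_j}(u_j).
\]
By~\eqref{eq:mixture}, $\sum_y w_u(y)=g_{i-1}(u)$. We claim that
\begin{equation}\label{eq:pair}
  \frac{\eta^2D^2}{g_{i-1}(u)}
  \leq\kappa\sum_{y\in G}w_u(y)\,k_{y_i}(a)\,k_{y_i}(b)\,D_y^2.
\end{equation}
Both sides are symmetric in $a$ and $b$, so we may assume that $D\geq0$.
Apply~\eqref{eq:crossing} to $x=(u,a,v)$ and $x'=(u,b,v)$, where
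$v=(v_{i+1},\dots,v_N)$, and substitute
$g(x)=\sum_y w_u(y)\,k_{y_i}(a)\prod_{j>i}k_{y_j}(v_j)$. Averaging over
$v\sim\pi^{\otimes(N-i)}$ gives
\[
  0\leq\eta D\leq\sum_{y\in G}w_u(y)\,k_{y_i}(a)\,D_y.
\]
By Cauchy--Schwarz, $\eta^2D^2\leq g_{i-1}(u)\sum_y w_u(y)\,k_{y_i}(a)^2D_y^2$.
Since $k_{y_i}(a)\leq\kappa\,k_{y_i}(b)$, this proves~\eqref{eq:pair}.

Now multiply~\eqref{eq:pair} by $\frac12\pi^{\otimes(i-1)}(u)\pi(a)\pi(b)$ and
sum over $u,a,b$. For a probability measure $\nu$ on $G_0$ we have
$\Var_\nu(\varphi)=\frac12\sum_{a,b}\nu(a)\nu(b)(\varphi(a)-\varphi(b))^2$. So
the sum over $a,b$ produces, on the left, the conditional variance of $h_i$
given $u$ under $\mu$, and on the right, that of $h_i^y$ given $u$ under
$\mu_y$. Moreover, $\pi^{\otimes(i-1)}(u)\,w_u(y)$ is $w(y)$ times the
$\mu_y$-probability that the first $i-1$ coordinates equal $u$. Hence
\[
  \eta^2\,\E\left[\frac{(h_i-h_{i-1})^2}{g_{i-1}}\right]
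  \leq\kappa\sum_{y\in G}w(y)\,\E_{\mu_y}\left[(h_i^y-h_{i-1}^y)^2\right].
\]
Summing over $i$, and applying Lemma~\ref{lem:stopping} under $\mu_y$ with
$\sigma=N$, we obtain
\[
  \eta^2\En\leq\kappa\sum_{y\in G}w(y)\Var_{\mu_y}(h)\leq\frac{\kappa}{4},
\]
because $h$ is an indicator function and $\sum_y w(y)=1$.
\end{proof}

\section{Additional Proofs}

For completeness, we prove the two textbook facts used above.

\begin{lemma}\label{lem:positive}
In the setting of Theorem~\ref{thm:main}, all entries of $K$ and $\pi$ are
positive.
\end{lemma}
\begin{proof}
Let $Q$ be the generator, and choose $q$ so that $Q+qI$ has nonnegative
entries. Then $K=e^{-q\tau}\sum_{n\geq0}\tau^n(Q+qI)^n/n!$, and by
irreducibility each entry is positive in some term of this series. It follows
that $\pi(c)=\sum_a\pi(a)K(a,c)>0$.
\end{proof}

\begin{lemma}\label{lem:stopping}
Let $(M_i)_{0\leq i\leq N}$ be a martingale on a finite probability space, with
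$M_0$ constant, and let $\sigma\leq N$ be a stopping time. Then
$\E M_\sigma=M_0$ and
$\Var(M_\sigma)=\sum_{i=1}^N\E[(M_i-M_{i-1})^2\one_{\{i\leq\sigma\}}]$.
\end{lemma}
\begin{proof}
We have $M_\sigma-M_0=\sum_{i=1}^N(M_i-M_{i-1})\one_{\{i\leq\sigma\}}$. The
event $\{i\leq\sigma\}$ is determined at time $i-1$, so the summands are
centered and pairwise orthogonal.
\end{proof}

\section{Statement on AI Use}

The argument and the text were produced by Claude, an AI system, building on
the works credited above. Unlike the proof in~\cite{Marsh}, this one has not
been checked in a proof assistant.

\end{document}
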